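\documentclass[11pt,letterpaper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\C}{\mathbb C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Wandering Domains of Prescribed Shape and Small Order:\\ An Elementary Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gl\"ucksam and Pardo-Sim\'on, by which a bounded simply connected domain with analytic boundary is a wandering domain, with univalent iterates, of an entire function of any given order in $(0,1)$. The proof uses one infinite product, Cauchy's formula and the qualitative form of Runge's theorem. It needs no boundary regularity, so it applies to the interior components of every full compact set. It also covers order zero.
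\end{abstract}

\section{Introduction}
The \emph{Fatou set} $F(f)$ of an entire function $f$ is the largest open set on which the iterates $f^n$ form a normal family, and the \emph{Julia set} is $J(f):=\C\setminus F(f)$; see \cite{Be93} for the basic theory. A component $U$ of $F(f)$ is a \emph{wandering domain} when the sets $f^n(U)$, $n\ge0$, lie in distinct components of $F(f)$. Rational maps have no such components \cite{Su85}, but transcendental entire functions may have them, as Baker discovered \cite{Ba76}.

Approximation theory, brought into the subject by Eremenko and Lyubich \cite{EL87}, makes it possible to choose the shape of a wandering domain. By itself, it does not control the \emph{order}
\[
\rho(f)=\limsup_{r\to\infty}\frac{\log\log M_f(r)}{\log r},\qquad M_f(r):=\max_{|z|=r}|f(z)|.
\]
Gl\"ucksam and Pardo-Sim\'on showed that shape and order can be chosen together. Our purpose is to give a simple proof of their result.

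\begin{thm}[{\cite[Theorem 1.1]{GP25}}]\label{thm:GP}
Let $0<\alpha<1$, and let $U$ be a bounded simply connected domain whose boundary is analytic. Then $U$ is a wandering domain of an entire function of order $\alpha$, all of whose iterates are univalent on $U$.
\end{thm}

The argument makes no use of analyticity, and proves the following statement. A compact set $K\subset\C$ is \emph{full} if $\C\setminus K$ is connected.

\begin{thm}\label{thm:main}
Let $0\le\alpha<1$, and let $K$ be a non-empty full compact set. There is a transcendental entire function $f$ of order $\alpha$ such that
\begin{enumerate}[label=(\roman*)]
\item the sets $f^n(K)$, $n\ge0$, are pairwise disjoint, and $f^n\to\infty$ uniformly on $K$;
\item $\partial K\subset J(f)$;
\item each component of the interior of $K$ is a wandering domain on which all iterates are univalent.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:GP} is the case $K=\overline U$: since $\partial U$ is a Jordan curve, $\overline U$ is full and its interior is $U$.

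Let us compare this with earlier work. With no control of the order, Boc Thaler \cite{BT21} realised as a wandering domain every bounded domain that has full closure and is the interior of its closure. Mart\'i-Pete, Rempe and Waterman \cite{MRW25} treated all full compact sets, and thereby obtained wandering Lakes of Wada. The dynamics on these sets can be prescribed too \cite{EMR26}. With no control of the shape, Baker obtained multiply connected wandering domains for all orders \cite{Ba85} and simply connected ones for all orders at least $1$ \cite{Ba84}, and Sixsmith \cite{Si12} gave a simply connected example of order zero. As far as we know, the proof in \cite{GP25} is the only earlier proof of Theorem~\ref{thm:GP}, and the extensions to arbitrary full compact sets and to order zero are new.

We retain the plan of \cite{BT21,MRW25,GP25}: the set $K$ is moved along a sequence of disks tending to infinity, while marked points that accumulate on $\partial K$ are sent back to a bounded region. From \cite{EGP23,GP25} we take the idea of correcting a piecewise holomorphic model with a weight that is large where the pieces meet and small where accuracy is needed. Two changes account for the simplification.

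First, the correction is given by an explicit formula instead of H\"ormander's $\bar\partial$-theorem. The formula is Hermite's interpolation integral \cite{He78}, with a canonical product $G$ of order $\alpha$ in place of the node polynomial. The resulting function grows like $G$, which gives the upper and the lower bound for its order at once. Products like $G$ are familiar in transcendental dynamics; for estimates close to \eqref{eq:G} below, see \cite[Lemmas 3.2 and 3.6]{BC26}.

Second, we do not remove marked points at every iterate. Most of the time the model is linear, so the rescaled images of $K$ converge to a limit shape. We choose a polynomial that separates one marked point from this limit shape, and only \emph{afterwards} the time at which to apply it. Any fixed polynomial is compatible with the growth bound if it is applied late enough, so its degree and size never have to be estimated. This removes the subharmonic constructions, the straightening by Riemann maps and the inductive derivative estimates of \cite{GP25}.

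\medskip
\noindent\textbf{Structure of the article.}
Section~\ref{sec:pre} states the classical facts that we use. Section~\ref{sec:approx} turns a model into an entire function of order $\alpha$. Section~\ref{sec:seq} chooses a sequence of models adapted to $K$, and Section~\ref{sec:limit} shows that their limit gives the function in Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
\begin{itemize}
\item $B(z,r)$ is the open disk of centre $z$ and radius $r$, and $\Delta:=B(1,\frac12)$.
\item For $T\subset\C$ and $a\in\C$ we put $aT:=\{az:z\in T\}$. The relation $T\Subset\Delta$ means $\overline T\subset\Delta$.
\item \emph{Univalent} means holomorphic and injective, also on disconnected open sets.
\item Throughout, $\tau_n:=n!$.
\end{itemize}

\subsection{Products and full sets}
Apart from the theorems of Cauchy and Hurwitz, we rely on three textbook results.
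\begin{enumerate}[label=$(P_\arabic*)$]
\item\label{P:borel} (Borel; see \cite[Chapter VIII]{Ti39}.) If $z_j\ne0$ and $\sum_j|z_j|^{-1}<\infty$, then $\prod_j(1-z/z_j)$ is an entire function of order $\inf\{s>0:\sum_j|z_j|^{-s}<\infty\}$.
\item\label{P:runge} (Runge.) If $L$ is a full compact set and $b\notin L$, there is a polynomial $Q$ with $Q(b)=1$ and $|Q|<\frac12$ on $L$.
\item\label{P:full} (Borsuk; see \cite[Chapter VI]{HW41}.) A subset of $\C$ homeomorphic to a full compact set is full.
\end{enumerate}
For Theorem~\ref{thm:GP}, we need \ref{P:full} only for the image of a closed Jordan domain under a map univalent near it. That case follows from the Jordan curve theorem.

\subsection{Conformal maps}
Univalence near a compact set survives small perturbations. This is well known (compare \cite[Lemma~2.3]{MRW25}), and we include the proof.

\begin{lem}\label{lem:univ}
Suppose that holomorphic functions $\varphi_n$ converge uniformly to a univalent function $\varphi$ on an open neighbourhood $V$ of a compact set $K$. Then $\varphi_n$ is univalent on a neighbourhood of $K$ for all large $n$.
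\end{lem}
\begin{proof}
The quotients $(\varphi_n(z)-\varphi_n(w))/(z-w)$ extend holomorphically to $V\times V$. By Cauchy's estimates they converge locally uniformly to the corresponding quotient for $\varphi$, which has no zeros. If $L\subset V$ is a compact neighbourhood of $K$, they therefore have no zeros on $L\times L$ for large $n$.
\end{proof}

\section{Approximating a model}\label{sec:approx}
Fix $\alpha\in[0,1)$. Given an integer $N\ge10$, a \emph{model} is a sequence $\bp=(p_n)_{n\ge N}$ of polynomials such that
\begin{equation}\label{eq:model}
\max_{|w|\le4}|p_n(w)|\le n\qquad(n\ge N).
\end{equation}
The entry $p_n$ describes, in rescaled coordinates, how the disk $\tau_n\Delta$ should be mapped. We say that a sequence of models \emph{converges} to $\bp$ if, for each $n$, their $n$-th entries are eventually equal to $p_n$.

\begin{prop}\label{prop:approx}
If $N$ is large enough in terms of $\alpha$, one can assign to each model $\bp$ an entire function $f_\bp$ with the following properties.
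\begin{enumerate}[label=$(A_\arabic*)$]
\item\label{A:cont} (Continuity) If $\bp^k\to\bp$, then $f_{\bp^k}\to f_\bp$ locally uniformly. Hence the same holds for each fixed iterate.
\item\label{A:err} (Error bound) For $n\ge N$ and $w\in\Delta$,
\[
\left|\frac{f_\bp(\tau_nw)}{\tau_{n+1}}-p_n(w)\right|\le2^{-n}.
\]
\item\label{A:growth} (Growth) The function $f_\bp$ is transcendental and has order $\alpha$.
\end{enumerate}
\end{prop}

The proof occupies the remainder of this section.

\paragraph*{The weight.}
Put
\[
\mu_n:=\bigl\lceil n^\alpha(\log(n+2))^2\bigr\rceil\ge2,\qquad m_n:=\mu_1\cdots\mu_n\ge2^n,\qquad
G(z):=\prod_{n=1}^\infty\Bigl(1-\frac z{\tau_n}\Bigr)^{m_n}.
\]
Consecutive terms of $\sum m_n\tau_n^{-s}$ have ratio $\mu_n/n^s$, so this series converges exactly when $s>\alpha$. By \ref{P:borel}, $G$ is a transcendental entire function of order $\alpha$. We claim that, for all large $n$,
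\begin{equation}\label{eq:G}
|G|\le1\ \text{ on }\tau_n\Delta,\qquad\qquad |G|\ge2^{m_n}\ \text{ on }\{|z|=4\tau_n\}.
\end{equation}
Let $n\ge8$ and $z=\tau_nw$, where $\frac12\le|w|\le4$. For $j<n$ we have $1\le|1-z/\tau_j|\le(5n)^{n-j}$ and $m_j\le2^{1-(n-j)}m_{n-1}$. Since $\mu_n/\log n\to\infty$,
\[
0\le\sum_{j<n}m_j\log\Bigl|1-\frac z{\tau_j}\Bigr|\le m_{n-1}\log(5n)\sum_{i\ge1}i\,2^{1-i}=o(m_n).
\]
For $j>n$ we have $|z/\tau_j|\le4\tau_n/\tau_j\le\frac12$. Since $\mu_i/i\to0$,
\[
\sum_{j>n}m_j\left|\log\Bigl|1-\frac z{\tau_j}\Bigr|\right|\le8\sum_{j>n}\frac{m_j\tau_n}{\tau_j}
=8m_n\sum_{j>n}\ \prod_{i=n+1}^j\frac{\mu_i}i=o(m_n).
\]
Thus $|G(\tau_nw)|=|1-w|^{m_n}e^{o(m_n)}$, uniformly in $w$. This proves \eqref{eq:G}, because $|1-w|<\frac12$ on $\Delta$ and $|1-w|\ge3$ when $|w|=4$.

Fix $N\ge10$ so large that \eqref{eq:G} holds for $n\ge N-1$ and
\begin{equation}\label{eq:N}
8n\,\tau_n\tau_{n+1}\,2^{-m_{n-1}}\le2^{-n}\qquad(n\ge N).
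\end{equation}
The latter is possible since $m_{n-1}\ge2^{n-1}$.

\paragraph*{The entire function (property \ref{A:cont}).}
Let $\bp$ be a model. For $n\ge N$ set
\[
\mathcal A_n:=\{4\tau_{n-1}<|z|<4\tau_n\},\qquad h_n(z):=\tau_{n+1}\,p_n(z/\tau_n),
\]
and, with $\partial\mathcal A_n$ positively oriented, define
\[
g_n(z):=\frac1{2\pi i}\int_{\partial\mathcal A_n}\frac{h_n(\zeta)}{G(\zeta)}\cdot\frac{G(\zeta)-G(z)}{\zeta-z}\,d\zeta,
\qquad\qquad f_\bp:=G+\sum_{n\ge N}g_n.
\]
Each $g_n$ is entire, because the difference quotient of $G$ is entire in both variables. For $z\notin\partial\mathcal A_n$, Cauchy's formula gives
\begin{equation}\label{eq:split}
g_n(z)=\mathbf 1_{\mathcal A_n}(z)\,h_n(z)-G(z)u_n(z),\qquad
u_n(z):=\frac1{2\pi i}\int_{\partial\mathcal A_n}\frac{h_n(\zeta)}{G(\zeta)}\,\frac{d\zeta}{\zeta-z},
\end{equation}
where $\mathbf 1_{\mathcal A_n}$ is the indicator function. The contour has length at most $16\pi\tau_n$. On it, $|h_n|\le n\tau_{n+1}$ by \eqref{eq:model} and $|G|\ge2^{m_{n-1}}$ by \eqref{eq:G}. Hence \eqref{eq:N} yields
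\begin{equation}\label{eq:u}
|u_n(z)|\le2^{-n}\qquad\text{if }\dist(z,\partial\mathcal A_n)\ge1.
\end{equation}
In particular $|g_n(z)|\le2^{-n}|G(z)|$ for $|z|\le4\tau_{n-1}-1$. So on each compact set the series converges uniformly in both $z$ and $\bp$, and $f_\bp$ is entire. As $g_n$ depends only on the entry $p_n$, property \ref{A:cont} follows.

\paragraph*{Estimating the error (property \ref{A:err}).}
Suppose that $n\ge N$, $z\in\mathcal A_n$ and $\dist(z,\partial\mathcal A_n)\ge1$. Then \eqref{eq:u} applies at $z$ to every $u_j$, so $\sum_j|u_j(z)|\le\frac12$. By \eqref{eq:split}, $f_\bp(z)-h_n(z)=G(z)\bigl(1-\sum_ju_j(z)\bigr)$, whence
\begin{equation}\label{eq:compare}
\tfrac12|G(z)|\le|f_\bp(z)-h_n(z)|\le\tfrac32|G(z)|.
\end{equation}
Since $n\ge10$, this holds on all of $\tau_n\Delta$, where $|G|\le1$. The error in \ref{A:err} is therefore at most $3/(2\tau_{n+1})\le2^{-n}$.

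\paragraph*{Estimating the growth (property \ref{A:growth}).}
On $\mathcal A_n$ we have $|h_n(z)|\le n\tau_{n+1}\le\tau_{n-1}^2\le|z|^2$, while $M_G(r)/r^2\to\infty$. Thus \eqref{eq:compare} gives $\frac14M_G(r)\le M_{f_\bp}(r)\le2M_G(r)$ for all large $r$ outside the disjoint intervals $(4\tau_n-1,4\tau_n+1)$. The maximum modulus is increasing, so
\[
\tfrac14M_G(r-2)\le M_{f_\bp}(r)\le2M_G(r+2)
\]
for all large $r$. Hence $f_\bp$, like $G$, is transcendental and of order $\alpha$.\qed

\section{Constructing a sequence of models}\label{sec:seq}
Keep $\alpha$ and $N$ as above, and let $K$ be a non-empty full compact set. Affine conjugation preserves the order and the dynamical properties in Theorem~\ref{thm:main}. We may therefore assume that $K\subset B(1,\frac18)$, and it suffices to prove the theorem for the set $\tau_NK$.

\subsection{Setting the stage}
The \emph{rescaled iterates} of a model $\bp$ are the entire functions
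\[
\psi_j(w):=\frac{f_\bp^{\,j-N}(\tau_Nw)}{\tau_j}\qquad(j\ge N).
\]
Thus $\psi_N=\id$, and \ref{A:err} says that
\begin{equation}\label{eq:step}
|\psi_{j+1}(w)-p_j(\psi_j(w))|\le2^{-j}\qquad\text{whenever }\psi_j(w)\in\Delta.
\end{equation}
While the entries of the model are the identity, the rescaled orbits hardly move.

\begin{lem}\label{lem:wait}
Let $N\le m<n\le\infty$, and suppose that $p_j=\id$ for $m\le j<n$. If $B(\psi_m(w),2^{1-m})\subset\Delta$, then $\psi_{j+1}(w)$ lies in this disk for $m\le j<n$. When $n=\infty$, the functions $\psi_j$ converge uniformly on the set of such $w$.
\end{lem}
\begin{proof}
By induction on $j$, \eqref{eq:step} gives $|\psi_{j+1}(w)-\psi_j(w)|\le2^{-j}$ and $|\psi_{j+1}(w)-\psi_m(w)|\le2^{-m}+\dots+2^{-j}<2^{1-m}$.
\end{proof}

Call a model \emph{tame} if
\begin{enumerate}[label=$(T_\arabic*)$]
\item\label{T:id} $p_j=\id$ for all but finitely many $j$;
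\item\label{T:lim} on some neighbourhood of $K$, the functions $\psi_j$ converge uniformly to a univalent map $\psi_\infty$;
\item\label{T:in} $\psi_j(K)\subset\Delta$ for $N\le j\le\infty$.
\end{enumerate}
Let $D_1,D_2,\dots$ list the open disks that meet $\partial K$ and have rational radius and centre in $\mathbb Q+i\mathbb Q$.

\begin{thm}\label{thm:seq}
There are tame models $\bp^0,\bp^1,\dots$, integers $N\le n_1<n_2<\cdots$ and points $a_k\in D_k$ such that, for every $k\ge1$ and with $f_k:=f_{\bp^k}$,
\begin{enumerate}[label=$(S_\alph*)$]
\item\label{S:one} $\bp^k$ and $\bp^{k-1}$ differ only in the entry of index $n_k$;
\item\label{S:mark} $|f_k^{\,n_i+1-N}(\tau_Na_i)|<1$ for $1\le i\le k$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:seq} for $k=0$}
Let every entry of $\bp^0$ be the identity. By Lemma~\ref{lem:wait} with $m=N$, the rescaled iterates map $B(1,\frac14)$ into $\Delta$ and converge uniformly there, and their limit satisfies $|\psi_\infty-\id|\le2^{1-N}<\frac18$. Cauchy's estimate gives $|\psi_\infty'-1|<1$ on the convex set $B(1,\frac18)$, so $\psi_\infty$ is univalent on this set. Hence $\bp^0$ is tame.

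\subsection{Proof of Theorem \ref{thm:seq} for $k\ge1$}
Suppose that $\bp=\bp^{k-1}$ has been constructed, and let $\psi_j$ and $\psi_\infty$ refer to this model. Choose a bounded open neighbourhood $V$ of $K$ as in \ref{T:lim}, so small that $\psi_\infty(V)\Subset\Delta$.

\paragraph*{The new entry.}
As $D_k$ meets $\partial K$, there is a point $a\in(D_k\cap V)\setminus K$. The set $\psi_\infty(K)$ is full by \ref{P:full}, and it does not contain $\psi_\infty(a)$. By \ref{P:runge}, there is a polynomial $Q$ with $Q(\psi_\infty(a))=1$ and $|Q|<\frac12$ on $\psi_\infty(K)$. For a positive integer $\ell$, put
\[
q(w):=w\bigl(1-Q(w)^\ell\bigr),\qquad\varphi:=q\circ\psi_\infty\colon V\to\C.
\]
Then $\varphi$ has an isolated zero at $a$. As $\ell\to\infty$, we have $\varphi\to\psi_\infty$ uniformly on a neighbourhood of $K$. By Lemma~\ref{lem:univ}, we can fix $\ell$ and an open set $W$, with $K\subset W\subset V$, such that
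\begin{equation}\label{eq:W}
\varphi\text{ is univalent on }W\qquad\text{and}\qquad\varphi(W)\Subset\Delta.
\end{equation}

Let $\bq^n$ be obtained from $\bp$ by replacing the entry $p_n$ with $q$. Since $q$ is now fixed, $\bq^n$ satisfies \eqref{eq:model} for all large $n$, and $\bq^n\to\bp$ as $n\to\infty$. Denote the rescaled iterates of $\bq^n$ by $\psi_{j,n}$. We show that $n_k:=n$ and $\bp^k:=\bq^n$ have the required properties for every sufficiently large $n$. Properties \ref{S:one} and \ref{T:id} are clear.

\paragraph*{Iterates up to time $n$.}
We claim that
\begin{equation}\label{eq:before}
\max_{N\le j\le n}\ \sup_V|\psi_{j,n}-\psi_j|\longrightarrow0\qquad(n\to\infty).
\end{equation}
For all large $m$ we have $p_j=\id$ when $j\ge m$, and $B(\psi_m(w),2^{2-m})\subset\Delta$ when $w\in V$. Fix such an $m$. By \ref{A:cont}, if $n>m$ is large, then $|\psi_{j,n}-\psi_j|<2^{1-m}$ on $V$ for $N\le j\le m$. Lemma~\ref{lem:wait} then applies on $V$ to both models, and for $m\le j\le n$ it gives
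\[
|\psi_{j,n}-\psi_j|\le|\psi_{j,n}-\psi_{m,n}|+|\psi_{m,n}-\psi_m|+|\psi_m-\psi_j|<3\cdot2^{1-m}.
\]
Since $m$ can be arbitrarily large, \eqref{eq:before} follows.

By \ref{T:lim} and \ref{T:in}, the set $\bigcup_{N\le j\le\infty}\psi_j(K)$ is a compact subset of $\Delta$. So \eqref{eq:before} shows that, for large $n$, we have $\psi_{j,n}(K)\subset\Delta$ whenever $N\le j\le n$. It also shows that $\psi_{n,n}\to\psi_\infty$ uniformly on $V$. In particular $\psi_{n,n}(V)\subset\Delta$ for large $n$, and \eqref{eq:step}, applied to $\bq^n$ with $j=n$, yields
\begin{equation}\label{eq:kick}
\psi_{n+1,n}\longrightarrow q\circ\psi_\infty=\varphi\qquad\text{uniformly on }V.
\end{equation}

\paragraph*{Iterates after time $n$.}
For large $n$, all entries of $\bq^n$ after the $n$-th are the identity. Moreover, by \eqref{eq:W} and \eqref{eq:kick}, $B(\psi_{n+1,n}(w),2^{-n})\subset\Delta$ for all $w\in W$. Apply Lemma~\ref{lem:wait} from time $m=n+1$ onwards. The maps $\psi_{j,n}$, $j>n$, send $W$ into $\Delta$, and they converge uniformly on $W$ to a limit $\psi_{\infty,n}$ with $|\psi_{\infty,n}-\psi_{n+1,n}|\le2^{-n}$. Thus $\psi_{\infty,n}\to\varphi$ uniformly on $W$. By \eqref{eq:W} and Lemma~\ref{lem:univ}, for large $n$ the map $\psi_{\infty,n}$ is univalent near $K$ and sends $K$ into $\Delta$. Hence $\bq^n$ is tame.

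\paragraph*{The marked points (property \ref{S:mark}).}
By \eqref{eq:kick} and Hurwitz's theorem, for large $n$ the function $\psi_{n+1,n}$ has a zero in $D_k$, close to $a$. Taking this zero as $a_k$ gives \ref{S:mark} for $i=k$. The finitely many strict inequalities with $i<k$ hold for $f_\bp$, and so by \ref{A:cont} they hold for $f_{\bq^n}$ when $n$ is large. This completes the induction.\qed

\section{The limiting function: the proof of Theorems \ref{thm:GP} and \ref{thm:main}}\label{sec:limit}
By \ref{S:one}, each entry is changed at most once, so the models $\bp^k$ converge to a model $\bp$. Let $f:=f_\bp$ and $K':=\tau_NK$. By Proposition~\ref{prop:approx}, $f$ is transcendental of order $\alpha$, and $f_k^n\to f^n$ locally uniformly for each $n$. Letting $k\to\infty$ in \ref{T:in}, we obtain
\[
f^n(K')\subset\tau_{N+n}\overline\Delta\qquad(n\ge0).
\]
These disks are pairwise disjoint and tend to infinity, which proves (i).

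Let $z\in\partial K'$. Its whole orbit lies in $\{|\zeta|\ge2\}$. On the other hand, every neighbourhood of $z$ contains one of the disks $\tau_ND_i$, and hence the point $\tau_Na_i$. Letting $k\to\infty$ in \ref{S:mark} shows that the orbit of this point visits the closed unit disk. So the iterates are not equicontinuous at $z$ in the spherical metric, and $z\in J(f)$. This proves (ii).

Let $U$ be a component of the interior of $K'$. We have $U\subset F(f)$ by (i) and $\partial U\subset\partial K'\subset J(f)$ by (ii), so $U$ is a component of $F(f)$. Since $U$ is bounded, $\partial f^n(U)\subset f^n(\partial U)\subset J(f)$, and each $f^n(U)$ is also a component of $F(f)$. These components are distinct by (i), so $U$ is a wandering domain.

Finally, each $f_k^n$ is injective on $K'$. Indeed, if it identified two points $\tau_Nw\ne\tau_Nw'$ of $K'$, then so would all later iterates of $f_k$. The map $\psi_\infty$ of the model $\bp^k$ would then identify $w$ and $w'$, contrary to \ref{T:lim}. As $f^n$ is not constant, Hurwitz's theorem shows that it is univalent on $U$. This proves (iii), and with it Theorems~\ref{thm:main} and~\ref{thm:GP}.\qed

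\begin{rmk}
The same proof gives every finite order $\alpha\ge1$. Choose an integer $d>\alpha$, define $\mu_n$ and $m_n$ as before, and take
\[
G(z)=\prod_{n\ge1}\bigl(1-(z/\tau_n)^d\bigr)^{m_n},\qquad\Delta=B(1,r),\qquad r=\frac1{4d}.
\]
By \ref{P:borel} in the variable $z^d$, this product has order $\alpha$. In the proof of \eqref{eq:G}, the bound for $j<n$ is multiplied by $d$, and the bound for $j>n$ becomes $2\cdot4^dm_n\sum_{j>n}\prod_{i=n+1}^j(\mu_i/i^d)=o(m_n)$. Since $|1-w^d|<\frac12$ on $\Delta$ and $|1-w^d|\ge3$ for $|w|=4$, \eqref{eq:G} still holds. In Section~\ref{sec:seq}, replace the radii $\frac14$ and $\frac18$ by $\frac r2$ and $\frac r4$, and take $N$ so large that $2^{1-N}<\frac r4$. Nothing else changes.
\end{rmk}

\begin{thebibliography}{MRW25}
\bibitem[Bak76]{Ba76} I.~N. Baker, An entire function which has wandering domains, \emph{J. Austral. Math. Soc. Ser. A} 22 (1976), 173--176.
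\bibitem[Bak84]{Ba84} I.~N. Baker, Wandering domains in the iteration of entire functions, \emph{Proc. London Math. Soc. (3)} 49 (1984), 563--576.
\bibitem[Bak85]{Ba85} I.~N. Baker, Some entire functions with multiply-connected wandering domains, \emph{Ergodic Theory Dynam. Systems} 5 (1985), 163--169.
\bibitem[BC26]{BC26} W. Bergweiler and W. Cui, Entire functions of small order with escaping sets of measure zero, arXiv:2612.04909 (2026).
\bibitem[Ber93]{Be93} W. Bergweiler, Iteration of meromorphic functions, \emph{Bull. Amer. Math. Soc. (N.S.)} 29 (1993), 151--188.
\bibitem[BT21]{BT21} L. Boc Thaler, On the geometry of simply connected wandering domains, \emph{Bull. Lond. Math. Soc.} 53 (2021), 1663--1673.
\bibitem[EGP23]{EGP23} V. Evdoridou, A. Gl\"ucksam and L. Pardo-Sim\'on, Unbounded fast escaping wandering domains, \emph{Adv. Math.} 417 (2023); arXiv:2210.13350.
\bibitem[EL87]{EL87} A.~E. Eremenko and M.~Yu. Lyubich, Examples of entire functions with pathological dynamics, \emph{J. London Math. Soc. (2)} 36 (1987), 458--468.
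\bibitem[EMR26]{EMR26} V. Evdoridou, D. Mart\'i-Pete and L. Rempe, Wandering dynamics of transcendental functions, arXiv:2602.09952 (2026).
\bibitem[GP25]{GP25} A. Gl\"ucksam and L. Pardo-Sim\'on, Simply connected wandering domains of small order entire functions, arXiv:2511.23343 (2025).
\bibitem[Her78]{He78} C. Hermite, Sur la formule d'interpolation de Lagrange, \emph{J. Reine Angew. Math.} 84 (1878), 70--79.
\bibitem[HW41]{HW41} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.
\bibitem[MRW25]{MRW25} D. Mart\'i-Pete, L. Rempe and J. Waterman, Eremenko's conjecture, wandering Lakes of Wada, and maverick points, \emph{J. Amer. Math. Soc.} 38 (2025); arXiv:2108.10256.
\bibitem[Six12]{Si12} D.~J. Sixsmith, Simply connected fast escaping Fatou components, \emph{Pure Appl. Math. Q.} 8 (2012), 1029--1046.
\bibitem[Sul85]{Su85} D. Sullivan, Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains, \emph{Ann. of Math. (2)} 122 (1985), 401--418.
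\bibitem[Tit39]{Ti39} E.~C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.
\end{thebibliography}
\end{document}
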